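\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}

\begin{document}
\title{Liouville theorems for plane shear thickening flows\\
in the full range of Lebesgue exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a stationary flow of a shear thickening fluid in the whole plane is a rigid motion if its symmetric gradient belongs to $L^q$ for some $1\le q<\infty$. This fails for $q=\infty$. We also prove that the flow is constant if the velocity is uniformly locally in $L^p$ for some $p>1/2$. Both results hold for weak solutions in the local energy class, and the exponents do not depend on the growth of the viscosity.
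\end{abstract}

{\bf MR Subject Classification:} 76A05, 76D05, 35Q35, 35B53.

\section{Introduction}

The velocity $u:\R^2\to\R^2$ and the pressure $\pi:\R^2\to\R$ of a steady incompressible flow with shear dependent viscosity satisfy
\begin{equation}\label{sys}
-\divergence[T(\eps(u))]+u^k\partial_ku+D\pi=0,\qquad \divergence u=0\qquad\text{in }\R^2,
\end{equation}
where $\eps(u)=\frac12(Du+(Du)^T)$. The stress is derived from a nonnegative potential $h\in C^2([0,\infty))$ by
\[
T(\xi)=\mu(|\xi|)\xi,\qquad \mu(t)=h'(t)/t .
\]
We work throughout with the class of shear thickening fluids considered by Fuchs \cite{Fu} and Zhang \cite{Z1,Z2}:
\begin{itemize}
\item[(A1)] $h$ is strictly increasing and convex, $h''(0)>0$, and $h(t)/t\to0$ as $t\to0$;
\item[(A2)] $h(2t)\le a\,h(t)$ for some constant $a$ and all $t\ge0$;
\item[(A3)] $h'(t)/t\le h''(t)$ for all $t>0$.
\end{itemize}
Examples are the Ladyzhenskaya law $h(t)=t^2+t^s$ and the Carreau law $h(t)=(1+t^2)^{s/2}-1$, with $s\ge2$. By an \emph{entire weak solution} we mean a divergence free field $u\in W^{1,1}_{loc}(\R^2,\R^2)$ with $h(|Du|)\in L^1_{loc}$ such that
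\begin{equation}\label{weak}
\int T(\eps(u)):\eps(\varphi)\,dx=\int u^ku^i\partial_k\varphi^i\,dx
\end{equation}
for every divergence free $\varphi\in C_0^\infty(\R^2,\R^2)$. A \emph{rigid motion} is a field $Ax+b$ with $A$ skew symmetric. Rigid motions solve \eqref{sys} for every $h$.

For the Navier--Stokes equations, where $\mu$ is constant, entire solutions are constant if $Du\in L^2$, by Gilbarg and Weinberger \cite{GW}, or if $u\in L^\infty$, by Koch, Nadirashvili, Seregin and \v Sver\'ak \cite{KNSS}. The first result has been extended to $Du\in L^q$, $1<q<\infty$; see Kozono, Terasawa and Wakasugi \cite{KTW}, Wang \cite{Wa} and the references there. The proofs for large $q$ use that the vorticity solves a scalar equation of second order. This structure is lost when $\mu$ is not constant.

The study of \eqref{sys} under (A1)--(A3) was begun by Fuchs \cite{Fu}. For solutions of class $C^1$, Zhang showed that $u$ is constant if it is bounded \cite{Z1} or if $\int h(|Du|)\,dx<\infty$ \cite[Theorem 1.1]{Z2}. Finite energy solutions of power law models were treated by Bildhauer, Fuchs and Zhang \cite{BFZ} and by Jin and Kang \cite{JK}, and finite energy flows in exterior domains by Li, Wang and Wang \cite{LWW}. In these results the integrability required of the gradient is the one dictated by $h$. Our main theorem allows every finite exponent for every $h$, and it involves only the symmetric gradient.

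\begin{theorem}\label{t1}
Let $u$ be an entire weak solution of \eqref{sys} with $\eps(u)\in L^q(\R^2)$ for some $1\le q<\infty$. Then $u$ is a rigid motion. In particular, $u$ is a rigid motion if $\int h(|\eps(u)|)\,dx<\infty$, and $u$ is constant if $Du\in L^q(\R^2)$ for some $1\le q<\infty$.
\end{theorem}

The Couette flow $(x_2,0)$ shows that $q=\infty$ must be excluded. For every $h$ there are even non-affine solutions with bounded gradient, see Remark \ref{example}. Between the finite exponents and $q=\infty$ we have the following result, in which limits at infinity are essential limits.

\begin{theorem}\label{t2}
Let $u$ be an entire weak solution of \eqref{sys} such that $Du(x)$ tends to a skew symmetric matrix as $|x|\to\infty$. Put
\begin{equation}\label{delta}
\delta(R)=\esssup_{|x|>R}\big(h''(|\eps(u)(x)|)-h''(0)\big).
\end{equation}
If $\int^\infty\delta(R)\,dR/R<\infty$, then $u$ is a rigid motion.
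\end{theorem}

For the Carreau law, for instance, $u$ is constant as soon as $|Du(x)|=O((\log|x|)^{-\alpha})$ with some $\alpha>1/2$.

We turn to conditions on the velocity. By \cite[Theorem 1.2]{Z2}, a $C^1$ solution in $L^p$ vanishes if $p$ lies in a range depending on $h$. For $h(t)=t^2+t^s$ that range contains all $p>1$ only if $s\le3$, and it contains no $p<s$ if $s\ge4$. We remove these restrictions, and we need integrability only on unit discs.

\begin{theorem}\label{t3}
Let $u$ be an entire weak solution of \eqref{sys} such that
\begin{equation}\label{uloc}
\sup_{x_0\in\R^2}\int_{B_1(x_0)}|u|^p\,dx<\infty
\end{equation}
for some $p>1/2$. Then $u$ is constant. More generally, if $\beta\in[2,3]$ and $\inf_{t\ge1}t^{-\beta}h(t)>0$, it suffices that $p>3/\beta-1$.
\end{theorem}

The choice $\beta=2$ is always possible, and for potentials of at least cubic growth every $p>0$ is admissible.

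\begin{corollary}
An entire weak solution of \eqref{sys} which belongs to $L^p(\R^2)$ for some $1/2<p<\infty$ is zero.
\end{corollary}

For $p\le1$ this appears to be new also for the Navier--Stokes equations. Two questions are not settled here: whether the integral condition in Theorem \ref{t2} can be dropped, and whether Theorem \ref{t3} holds for all $p>0$ and all $h$.

Concerning regularity, the theorems of \cite{Z1,Z2} assume $u\in C^1$, and $C^{1,\alpha}$ regularity under (A1)--(A3) is stated as an open problem in \cite{Z2}. We make no such assumption. The regularity that we need is proved below.

The proof of Theorem \ref{t1} has two parts. First we show that $Du$ is uniformly H\"older continuous near infinity. Since $u$ may be unbounded, local elliptic estimates are not uniform. We therefore follow the flow of the mollified velocity, a device used by Vasseur \cite{Va} for the Navier--Stokes equations, and apply a blow-up argument of the kind familiar from partial regularity theory to the resulting parabolic equation. Secondly we test the vorticity equation with truncations of the vorticity. The non-Newtonian error has a small coefficient at infinity, but it contains all second derivatives of $u$. It is controlled by a Calder\'on--Zygmund inequality on the superlevel sets of the vorticity (Lemma \ref{level}), which replaces the maximum principle. We derive that inequality by averaging Hardy's inequality over directions, an idea due to Davies \cite[Section 1.5]{Da}. For Theorem \ref{t3} we prove a local a priori bound by cutting off across a well chosen thin annulus; compare the use of good spheres by Bella and Sch\"affner \cite{BS}. Energy estimates for second derivatives underlie all three proofs, as they do those of \cite{Fu,Z1,Z2}.

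We write $B_R(x_0)$ for open discs, $B_R=B_R(0)$, $x^\perp=(-x_2,x_1)$, $D^\perp=(-\partial_2,\partial_1)$ and $\curl u=\partial_1u^2-\partial_2u^1$. The notation $\|f\|_s=(\int|f|^s)^{1/s}$ is used for all $s>0$. The value of $C$ may differ at each occurrence. Section 2 collects the tools, Section 3 contains the proofs of Theorems \ref{t1} and \ref{t2}, and Section 4 that of Theorem \ref{t3}.

\section{Auxiliary Results}

\subsection{The potential and the stress}

If $u$ solves \eqref{sys}, then $\lambda^{-1}u(\lambda x)$ solves the system with potential $\lambda^{-2}h$. Hence we may and do assume that $h''(0)=2$. By (A1) and (A3), $h(0)=h'(0)=0$, $\mu$ is nondecreasing and $\mu\ge2$. By convexity, $th'(t)\le h(2t)\le ah(t)$. With $m=\max\{a,4\}$ we obtain
\begin{equation}\label{h1}
2t^2\le2h(t)\le th'(t)\le mh(t),\qquad \lambda^2h(t)\le h(\lambda t)\le\lambda^mh(t)\quad(\lambda\ge1),
\end{equation}
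and therefore
\begin{equation}\label{h2}
\begin{gathered}
h'(t)s\le m(h(t)+h(s)),\qquad h'(t)^2\le m\mu(t)h(t)\qquad(s,t\ge0),\\
h'(t)\le Ch(t)^{1-1/m}\qquad(t\ge1).
\end{gathered}
\end{equation}
Put $V(\xi)=h(|\xi|)^{1/2}$ and $E(\xi)=T(\xi)-2\xi$. Since $\mu$ is nondecreasing and $|(\sqrt h)'|^2\le m\mu/4$,
\begin{equation}\label{mono}
(T(\xi)-T(\xi')):(\xi-\xi')\ge\frac{\mu(|\xi|)+\mu(|\xi'|)}2|\xi-\xi'|^2\ge\frac1C|V(\xi)-V(\xi')|^2 .
\end{equation}
In particular $E$ is monotone. It is of class $C^1$, and by (A3) the operator norm of $DE(\xi)$ is $h''(|\xi|)-2$. Thus $DE(0)=0$.

\subsection{Interpolation and Korn's inequalities}

Fix a radial $\eta\in C_0^\infty(B_1)$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.

\begin{lemma}\label{interp}
There are an integer $N\ge2$ and $\vartheta\in(0,1)$, depending only on $m$, such that every $Z\in W^{1,2}(B_1)$ with $\|Z\|_{2/m}\le\kappa$ satisfies
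\[
\|\eta^{N-1}Z\|_{2m}\le C\big(\|\eta^NDZ\|_2+\kappa\big)^\vartheta\kappa^{1-\vartheta}.
\]
\end{lemma}

\begin{proof}
Define $\vartheta$ by $\frac1{2m}=\frac{\vartheta}{4m}+\frac{(1-\vartheta)m}2$ and take $N$ with $N\vartheta\le N-1$. Let $J$ be the left hand side. The inequalities of H\"older and Sobolev give
\[
J\le\|\eta^NZ\|_{4m}^\vartheta\kappa^{1-\vartheta}\le C(\|\eta^NDZ\|_2+J)^\vartheta\kappa^{1-\vartheta}.
\]
By Young's inequality $J\le C(\|\eta^NDZ\|_2+\kappa)$, and we insert this on the right.
\end{proof}

We use the mollifier $\rho=\eta^{2N}/\int\eta^{2N}$, and set $\rho_r=r^{-2}\rho(\cdot/r)$ and $u_r=\rho_r*u$. Recall the pointwise inequality $|D^2w|\le C|D\eps(w)|$.

\begin{lemma}\label{korn}
Let $w\in W^{1,2}_{loc}(\R^2,\R^2)$.
\begin{itemize}
\item[\rm(i)] Let $1<s<\infty$. There is a rigid motion $\ell$ with $\|w-\ell\|_{W^{1,s}(B_1)}\le C_s\|\eps(w)\|_{L^s(B_1)}$. If $\eps(w)\in L^s(\R^2)$, then $Dw-A\in L^s(\R^2)$ for some skew symmetric matrix $A$.
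\item[\rm(ii)] Let $0<s<1$. If $\int\rho w=0$ and $\int\rho\,Dw=0$, then
\[
\|w\|_{L^2(B_2)}+\|Dw\|_{L^s(B_1)}\le C_s\|\eps(w)\|_{L^1(B_2)} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The first claim in (i) is Korn's inequality. The second follows by scaling it to $B_R$ and letting $R\to\infty$.

For (ii), the Sobolev--Poincar\'e inequality for the symmetric gradient \cite[Chapter II]{Te} gives a rigid motion $\ell$ with $\|w-\ell\|_{L^2(B_2)}\le C\|\eps(w)\|_{L^1(B_2)}$. The coefficients of $\ell$ are $\int\rho(\ell-w)$ and $\int\rho D(\ell-w)$, so they obey the same bound. This estimates $\|w\|_{L^2(B_2)}$. Let $\tilde w$ be the product of $w$ and a function in $C_0^\infty(B_2)$ equal to $1$ on $B_1$. Since $\Delta\tilde w=2\divergence\eps(\tilde w)-D\operatorname{tr}\eps(\tilde w)$, the gradient $D\tilde w$ is a singular integral of $\eps(\tilde w)$. The weak $(1,1)$ estimate gives the bound in $L^s(B_1)$.
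\end{proof}

\subsection{Second derivatives of weak solutions}

For an entire weak solution $u$ we write $\eps=\eps(u)$, $\omega=\curl u$, and $T,E,V$ for $T(\eps),E(\eps),V(\eps)$. Let $u=D^\perp\psi$, so that $\omega=\Delta\psi$, and put $L\chi=\eps(D^\perp\chi)$. Since $u^k\partial_ku=\frac12D|u|^2+\omega u^\perp$, the choice $\varphi=D^\perp\chi$ in \eqref{weak} gives
\begin{equation}\label{vort}
\int T:L\chi+\int\omega\,u\cdot D\chi=0,\qquad\text{where}\quad \int T:L\chi=\int\omega\Delta\chi+\int E:L\chi .
\end{equation}
By mollification and (A2), this holds for all compactly supported $\chi\in W^{2,2}$ with $h(|D^2\chi|)\in L^1$. Constants may be subtracted from $T$, $E$ and $\omega$ in \eqref{vort}.

\begin{lemma}\label{second}
Let $u$ be an entire weak solution. Then $u\in W^{2,2}_{loc}$, $V\in W^{1,2}_{loc}$, and $W:=\mu(|\eps|)|D\eps|^2\in L^1_{loc}$. Moreover
\begin{equation}\label{W}
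\mu(|\eps|)|D^2u|^2+|DV|^2\le CW .
\end{equation}
For $0\le\phi\in C_0^\infty(\R^2)$, $b\in\R$ and every constant matrix $P$,
\begin{align}
\int\phi W&\le\frac12\int(\omega-b)^2u\cdot D\phi+C\int|T-P|\,\Gamma,\label{en1}\\
0&\le\frac12\int(\omega-b)^2(\Delta\phi+u\cdot D\phi)+C\int|E-P|\,\Gamma,\label{en2}
\end{align}
where $\Gamma=|D\phi||D^2u|+|D^2\phi||\omega-b|$ and $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\tau_zf=f(\cdot+z)-f$, $|z|\le1$. We have $L(\phi\tau_z\psi)=\phi\tau_z\eps+S_z$, where the entries of $S_z$ are linear combinations of those of $D\phi\otimes\tau_zu$ and $D^2\phi\,\tau_z\psi$. Taking $\chi=\tau_{-z}(\phi\tau_z\psi)$ in \eqref{vort} we get
\begin{equation}\label{Iz}
I_z:=\int\phi\,\tau_zT:\tau_z\eps=-\int T:\tau_{-z}S_z-\int\omega\,u\cdot\tau_{-z}D(\phi\tau_z\psi).
\end{equation}
In the next two paragraphs the constants depend on $u$ and $\phi$.

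Jensen's inequality gives $\int h(|S_z|/|z|)\le C$. By \eqref{h2}, the first term on the right of \eqref{Iz} is then $O(|z|)$. Further, $\omega u\in L^s_{loc}$ for all $s<2$, while $D(\phi\tau_z\psi)$ is $O(|z|)$ in $L^2$ and bounded in $W^{1,2}$, hence $O(|z|^{2/s})$ in $L^s$ for $s>2$. So $I_z=O(|z|^\gamma)$ for every $\gamma<1$. By \eqref{mono} and the fractional Sobolev embedding, $V\in L^s_{loc}$ for all $s<4$. It follows from \eqref{h2} that $T\in L^2_{loc}$. Since $|\eps|\le V$, Korn's inequality shows that $u$ is locally bounded, so that $\omega u\in L^2_{loc}$.

Now take $\phi=\zeta^2$ with $\zeta\in C_0^\infty$. From \eqref{Iz} and Korn's inequality for $\zeta\tau_zu$,
\[
I_z\le C|z|\big(\|DS_z\|_2+\|D^2(\phi\tau_z\psi)\|_2\big)\le C|z|\big(\|\zeta\tau_z\eps\|_2+|z|\big)\le C|z|\big(I_z^{1/2}+|z|\big).
\]
Hence $I_z\le C|z|^2$, and $\eps,V\in W^{1,2}_{loc}$ by \eqref{mono}. Thus $u\in W^{2,2}_{loc}$, and \eqref{W} follows from the chain rule.

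For general $\phi\ge0$ take $\chi=\phi(\Delta_s\psi-b)$, where $\Delta_s=-s^{-2}\sum_k\tau_{-se_k}\tau_{se_k}$. As $s\to0$, $\Delta_s\psi\to\omega$ in $W^{1,2}_{loc}$. So the convective term in \eqref{vort} tends to $\frac12\int(\omega-b)^2u\cdot D\phi$, and $L\chi-\phi\Delta_s\eps$ tends in $L^2$ to a function bounded by $C\Gamma$. The remaining term is
\[
\int\phi(T-P):\Delta_s\eps=-s^{-2}\sum_k\Big(I_{se_k}+\int\tau_{se_k}\phi\,\big(T(\cdot+se_k)-P\big):\tau_{se_k}\eps\Big).
\]
By \eqref{mono} and Fatou's lemma, $\liminf s^{-2}\sum_kI_{se_k}\ge\int\phi W$. This proves \eqref{en1} and $W\in L^1_{loc}$. For \eqref{en2} we argue in the same way with $E$ in place of $T$, using $\tau_zE:\tau_z\eps\ge0$ and
\[
\int\omega\Delta\chi\to-\int\phi|D\omega|^2+\frac12\int(\omega-b)^2\Delta\phi .\qedhere
\]
\end{proof}

\subsection{A Calder\'on--Zygmund inequality on superlevel sets}

The next lemma does not involve the equations of motion.

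\begin{lemma}\label{level}
Let $v\in W^{2,2}_{loc}(\R^2,\R^2)$ be divergence free. Suppose that $Dv$ is bounded outside some disc and that $\sigma=\curl v$ tends to $0$ at infinity. Then, with an absolute constant $C$,
\[
\int_{\{|\sigma|>k\}}|D^2v|^2\le C\frac{k^2}{(k-l)^2}\int_{\{|\sigma|>l\}}|D\sigma|^2\qquad\text{for all }0<l<k .
\]
\end{lemma}

\begin{proof}
The last integral equals $\|D(|\sigma|-l)_+\|_2^2$, which converges under mollification of $v$. By Fatou's lemma we may therefore assume that $v$ is smooth.

Write $\sigma=\sigma_1+\sigma_2$ with $\sigma_2=\max\{-l,\min\{\sigma,l\}\}$. Then $\sigma_1$ is Lipschitz with compact support. Let $K(x)=x^\perp/(2\pi|x|^2)$ and $v_1=K*\sigma_1$. This field is bounded, and
\begin{equation}\label{v1}
\int|D^2v_1|^2=\int|D\sigma_1|^2=\int_{\{|\sigma|>l\}}|D\sigma|^2 .
\end{equation}
The field $w=v-v_1-\frac l2x^\perp$ is divergence free and grows at most linearly. Its curl is $\sigma_2-l$, which is bounded by $2l$ and vanishes on the bounded open set $G=\{\sigma>l\}$. For $x\in G$,
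\[
D^2w(x)=\int_{\R^2\setminus G}D^2K(x-y)(\sigma_2(y)-l)\,dy .
\]
To see this, represent $\eta(\cdot/R)w$ by its curl and divergence and differentiate twice at $x$. The terms containing $D\eta$ are $O(1/R)$ as $R\to\infty$.

For $\nu\in S^1$ let $d_\nu(x)=\inf\{t>0:x+t\nu\notin G\}$. In polar coordinates around $x$ we find
\[
|D^2w(x)|\le Cl\int_{S^1}\int_{d_\nu(x)}^\infty\frac{dt}{t^2}\,d\nu=Cl\int_{S^1}\frac{d\nu}{d_\nu(x)} .
\]
The function $g=(\sigma-l)_+$ vanishes outside $G$. Hardy's inequality on the intervals in which the lines parallel to $\nu$ meet $G$ gives $\|g/d_\nu\|_{L^2(G)}\le2\|Dg\|_2$. By Minkowski's inequality,
\[
(k-l)\|D^2w\|_{L^2(\{\sigma>k\})}\le\|gD^2w\|_{L^2(G)}\le Cl\|Dg\|_2 .
\]
With \eqref{v1} this proves the estimate on $\{\sigma>k\}$. For $\{\sigma<-k\}$, replace $v$ by $-v$.
\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}}

We need three lemmas. The first two concern regularity at infinity. Define the excess
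\[
\Phi(x,r)=r^{-2}\int_{B_{2r}(x)}|\eps(u)(y)-\eps(u_r)(x)|\,dy .
\]
Lemma \ref{korn}(ii) applies to $w(y)=r^{-1}(u(x+ry)-u_r(x))-Du_r(x)y$ and gives
\begin{equation}\label{ex1}
\|w\|_{L^2(B_2)}+\|Dw\|_{L^s(B_1)}\le C_s\Phi(x,r)\qquad(0<s<1).
\end{equation}
Integrating $Dw$ and $w$ against $\rho_\lambda$, $0<\lambda<1$, we obtain
\begin{equation}\label{ex2}
|Du_{\lambda r}(x)-Du_r(x)|+r^{-1}|u_{\lambda r}(x)-u_r(x)|\le C_\lambda\Phi(x,r).
\end{equation}
The point of the next lemma is that it requires no bound on $u$ itself.

\begin{lemma}\label{decay}
There are $\theta,\kappa_0\in(0,1/2)$, depending only on $h$, with the following property. Let $u$ be an entire weak solution, let $r,\kappa\in(0,\kappa_0]$, and let $X:[-r^2,0]\to\R^2$ solve $X'=u_r(X)$. If
\[
\Phi(x,r)\le\kappa,\qquad|\eps(u_r)(x)|\le\kappa_0,\qquad r|Du_r(x)|\le1
\]
at every point $x$ of the curve $X$, then $\Phi(X(0),\theta r)\le\kappa/2$.
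\end{lemma}

\begin{proof}
The constants $C$ in this proof depend only on $h$.

\emph{Step 1: the moving frame.} For $-1\le t\le0$ put
\[
v(y,t)=r^{-1}\big[u(X(r^2t)+ry)-u_r(X(r^2t))\big],\qquad M(t)=Du_r(X(r^2t)).
\]
From now on $\eps,\omega,T,E,V,W,\Gamma$ are formed with $v(\cdot,t)$. Let $\xi(t)$ be the symmetric part of $M(t)$, let $c(t)=\int\rho\,\omega\,dy$, and let $f=|Dv-M|$. Then $|\eps-\xi|\le f$ and $|\omega-c|\le2f$. By the hypotheses and \eqref{ex1}, for every $t$ and $0<s<1$,
\begin{equation}\label{small}
\|\eps-\xi\|_{L^1(B_1)}\le\kappa,\qquad \|v-My\|_{L^2(B_1)}+\|f\|_{L^s(B_1)}\le C_s\kappa,\qquad\|r^2v\|_{L^2(B_1)}\le Cr .
\end{equation}
Let $\phi(y,t)$ be smooth, with $\phi(\cdot,t)$ supported in $B_1$. At each fixed $t$ we insert $\phi((x-X(r^2t))/r,t)$ in \eqref{vort}, \eqref{en1} and \eqref{en2}, with $\phi\ge0$ in the last two cases. Writing $\dot\phi=\partial_t\phi+r^2v\cdot D\phi$, we get
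\begin{align}
\frac d{dt}\int\phi(\omega-b)&=\int(\omega-b)\dot\phi+\int(T-P):L\phi,\label{p0}\\
\frac d{dt}\int\phi(\omega-b)^2+2\int\phi W&\le\int(\omega-b)^2\dot\phi+C\int|T-P|\,\Gamma,\label{p1}\\
\frac d{dt}\int\phi(\omega-b)^2&\le\int(\omega-b)^2(\dot\phi+\Delta\phi)+C\int|E-P|\,\Gamma.\label{p2}
\end{align}
Here $b$ is constant and $P$ may depend on $t$.

\emph{Step 2: energy estimate.} Let $g=(V-h(1)^{1/2})_+$ and $Z=f+g$. Where $g>0$ we have $|\eps|>1>2|\xi|$, so $g^{2/m}\le C|\eps-\xi|$ by \eqref{h1}. Hence $\|Z\|_{L^{2/m}(B_1)}\le C\kappa$. Also $|DZ|^2\le CW$ by \eqref{W}. Set
\[
I(t)=\int\eta^{2N}(\omega-c)^2,\qquad Y(t)=\int\eta^{2N}W,\qquad J(t)=\|\eta^{N-1}Z\|_{2m}.
\]
Lemma \ref{interp} gives
\begin{equation}\label{IJ}
I\le CJ^2,\qquad J^2\le C(Y+\kappa^2)^\vartheta\kappa^{2-2\vartheta}.
\end{equation}
Let $F$ be either $T(\eps)-T(\xi)$ or $E(\eps)-E(\xi)$. If $|\eps|\le2$, then $|F|\le Cf$. If $|\eps|>2$, then $|F|\le2h'(|\eps|)$ and $V\le2g$. So \eqref{h2} and \eqref{W} imply
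\begin{equation}\label{F}
|F|\le C(Z+Z^{2-2/m}),\qquad|F||D^2v|\le CZW^{1/2},\qquad|F|f\le CZ^2(1+f^{1-2/m}).
\end{equation}
By H\"older's inequality and \eqref{small} with $s=(m-2)/(m-1)$,
\begin{equation}\label{Zf}
\int\eta^{2N-2}Z^2f^{1-2/m}\le C\kappa^{1-2/m}J^2,\qquad\int\eta^{2N-2}Z^2|r^2v|\le CJ^2 .
\end{equation}
We use \eqref{p1} with $\phi=\eta^{2N}$, $P=T(\xi(t))$ and $b=c(t)$. The dependence of $b$ on $t$ produces no extra term, because $\int\phi(\omega-c)=0$. We obtain $I'+2Y\le CJY^{1/2}+CJ^2$, and then $I'+Y\le C\kappa^2$ by \eqref{IJ} and Young's inequality. Using \eqref{IJ} again,
\[
(I/\kappa^2)'\le C-C^{-1}(I/\kappa^2)^{1/\vartheta}\qquad\text{on }[-1,0].
\]
Since $1/\vartheta>1$, this bounds $I/\kappa^2$ on $[-1/2,0]$ independently of $I(-1)$. It follows that
\begin{equation}\label{cacc}
\sup_{[-1/2,0]}I+\int_{-1/2}^0(Y+J^2)\,dt\le C\kappa^2 .
\end{equation}
From \eqref{p0} with $\phi=\rho$ and \eqref{F} we have $|c'|\le C(J+J^2)$. Thus
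\begin{equation}\label{ct}
|c(t)-c(0)|\le C\kappa\qquad(-1/2\le t\le0).
\end{equation}

\emph{Step 3: the non-Newtonian part is negligible.} Let $Q=B_{1/2}\times(-1/2,0)$, and let $\delta_0$ be the supremum of $h''-2$ on $[0,\kappa_0+\sqrt{\kappa_0}]$. We claim that
\begin{equation}\label{negl}
\iint_Q|E(\eps)-E(\xi)|\,(|D^2v|+f+\kappa)\le C(\delta_0+\kappa^{1/8})\kappa^2 .
\end{equation}
The set $S(t)=\{y\in B_{1/2}:|\eps-\xi|>\sqrt\kappa\}$ has measure at most $\sqrt\kappa$. Outside it $|E(\eps)-E(\xi)|\le\delta_0Z$, which contributes at most $C\delta_0\kappa^2$ by \eqref{cacc}. On $S(t)$ we have $\kappa\le f$, so by \eqref{F} the integrand is at most $C(ZW^{1/2}+Z^2+Z^2f^{1-2/m})$. Since $\|Z\|_{L^2(S(t))}\le C\kappa^{1/8}J$, the claim follows from \eqref{Zf} and \eqref{cacc}.

\emph{Step 4: blow-up.} Let $\theta\le1/16$, and suppose that no $\kappa_0$ works for this $\theta$. Then there is a sequence of counterexamples, indexed by $n$, with $\kappa_0\to0$. Along it $r_n$, $\kappa_n$ and $\delta_0$ tend to $0$. By \eqref{cacc} and \eqref{ct}, the functions $w_n=(\omega_n-c_n(0))/\kappa_n$ are bounded by $C$ in $L^2(-\frac12,0;W^{1,2}(B_{1/2}))$. By \eqref{p0}, the second identity in \eqref{vort}, \eqref{small} and \eqref{negl},
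\[
\partial_tw_n-\Delta w_n\to0\quad\text{in }L^1(-\tfrac12,0;W^{-4,2}(B_{1/2})).
\]
The Aubin--Lions lemma \cite[Corollary 4]{Si} gives a subsequence converging in $L^2(Q)$ to a solution $w$ of the heat equation with $\|w\|_{L^2(Q)}\le C$. The limit is smooth on $\overline{B}_{3/8}\times[-\frac14,0]$, and each of its derivatives is bounded there in terms of $h$.

We next show convergence at the final time. Let $y_0\in B_{1/4}$ and $s<1/16$. Integrate \eqref{p2} in time, with $b=c_n(0)+\kappa_nw(y_0,0)$, with $P=E(\xi_n(t))$, and with a standard cut-off function $\phi$ supported in $B_{2s}(y_0)\times(-s^2,0]$ and equal to $1$ on $B_s(y_0)\times\{0\}$. Divide by $\kappa_n^2$. The term containing $r_n^2v_n$ tends to $0$ by \eqref{small} and the bound for $w_n$ in $L^2_tL^4_y$. The last term tends to $0$ by \eqref{negl}, since $|\omega_n-b|\le2f_n+C\kappa_n$. Therefore
\[
\limsup_n\int_{B_s(y_0)}|w_n(y,0)-w(y_0,0)|^2\,dy\le\frac C{s^2}\int_{-s^2}^0\int_{B_{2s}(y_0)}|w-w(y_0,0)|^2\le Cs^4 .
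\]
Covering $B_{1/4}$ by $Cs^{-2}$ such discs and letting $s\to0$, we see that $w_n(\cdot,0)\to w(\cdot,0)$ in $L^2(B_{1/4})$.

The fields $U_n=(v_n(\cdot,0)-M_n(0)y)/\kappa_n$ are divergence free, bounded by $C$ in $L^2(B_1)$, and have curl $w_n(\cdot,0)$. By the interior estimates for the div--curl system, a subsequence converges in $W^{1,2}(B_{1/8})$ to a field $U$ with $|D^2U|\le C$ on $B_{1/8}$. Hence
\[
\frac12\le\lim_n\frac{\Phi_n(X_n(0),\theta r_n)}{\kappa_n}=\theta^{-2}\int_{B_{2\theta}}\Big|\eps(U)-\int\rho_\theta\,\eps(U)\Big|\le C\theta .
\]
As $C$ does not depend on $\theta$, this is a contradiction if $\theta$ is small.
\end{proof}

For the rest of this section, constants may depend on $u$.

\begin{lemma}\label{holder}
Let $u$ be as in Theorem \ref{t1}. Then outside some disc $Du$ is bounded and uniformly H\"older continuous, with some exponent $\gamma\in(0,1)$.
\end{lemma}

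\begin{proof}
We have $\eps(u_1)\in L^q\cap L^\infty\subset L^{q+1}$. By Lemma \ref{korn}(i), $Du_1-A\in L^{q+1}$ for a skew symmetric $A$. As $|D^2u_1|\le C|D\eps(u_1)|$ is bounded, $Du_1\to A$ at infinity. For each fixed $r\le1$, $\Phi(x,r)\to0$ as $|x|\to\infty$, because $\eps(u)\in L^q$. By \eqref{ex2}, also $Du_r\to A$ at infinity.

Let $r_0=\min\{\kappa_0,(1+|A|)^{-1}\}$, $r_j=\theta^jr_0$ and $\kappa=\kappa_0/(1+2C_\theta)$, with $C_\theta$ from \eqref{ex2}. Choose $R_0,\Lambda\ge1$ such that
\[
\Phi(x,r_0)+|Du_{r_0}(x)-A|\le\kappa,\qquad|u_{r_0}(x)|+1\le\Lambda|x|\qquad(|x|\ge R_0).
\]
The radii $R_{j+1}=\exp(2\Lambda r_j^2)R_j$ increase to a finite limit $R_\infty$. We claim that
\begin{equation}\label{ind}
\Phi(x,r_j)\le2^{-j}\kappa\qquad(|x|\ge R_j).
\end{equation}
Suppose this holds for $0,\dots,j$. Summing \eqref{ex2} gives
\[
|Du_{r_j}(x)-A|\le\kappa_0,\qquad|u_{r_j}(x)|\le\Lambda|x|\qquad(|x|\ge R_j).
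\]
So if $|x|\ge R_{j+1}$, the solution of $X'=u_{r_j}(X)$, $X(0)=x$, exists on $[-r_j^2,0]$ and stays outside $B_{R_j}$. Lemma \ref{decay} yields \eqref{ind} for $j+1$.

Define $\gamma$ by $\theta^\gamma=1/2$. By \eqref{ex1} and \eqref{ind}, on every disc $B_{r_j}(x)$ with $|x|\ge R_\infty$ the field $u$ differs from an affine map with gradient at most $|A|+1$ by at most $Cr_j^{1+\gamma}$ in quadratic mean. Campanato's characterization of $C^{1,\gamma}$ completes the proof.
\end{proof}

\begin{lemma}\label{key}
Let $u$ be an entire weak solution such that $Du\to A$ at infinity, with $A$ skew symmetric. Put $\sigma=\curl(u-Ax)$ and
\[
\cD(k)=\int_{\{|\sigma|>k\}}|D\sigma|^2,
\]
which is finite for $k>0$. Let $\delta(R)$ be given by \eqref{delta}, so that $\delta(R)\to0$ as $R\to\infty$.
\begin{itemize}
\item[\rm(i)] There are positive constants $C_1,C_2,R_*$ such that, for $R\ge R_*$ and $0<l<k$,
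\begin{equation}\label{main}
\cD(k)\le C_1\delta(R)^2\frac{k^2}{(k-l)^2}\cD(l)+C_2R^2 .
\end{equation}
\item[\rm(ii)] If $\cD$ is bounded, then $Du=A$ in $\R^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $R_*\ge2$ with $|Du-A|\le1$ outside $B_{R_*/2}$. For $R\ge R_*$ let $\zeta=\zeta_R=\eta(\cdot/2R)^2$. Since $u$ grows at most linearly, $|u\cdot D\zeta|\le C$. Apply \eqref{en1} with $\phi=\zeta$, $P=0$ and $\omega-b=\sigma$. It gives $\int\zeta W\le CR^2+C(\int\zeta W)^{1/2}$, so
\begin{equation}\label{R2}
\int_{B_R}|D^2u|^2\le CR^2\qquad(R\ge R_*).
\end{equation}
Outside $\overline B_{R_*/2}$ the chain rule shows that $E\in W^{1,2}_{loc}$. Put $F=D\sigma-(\divergence E)^\perp$ there. Then
\begin{equation}\label{FD}
|F-D\sigma|\le C\delta(R)|D^2u|\qquad\text{outside }B_R,
\end{equation}
and \eqref{vort} becomes $\int F\cdot D\chi=-\int\chi\,u\cdot D\sigma$ for all $\chi\in W^{1,2}$ with compact support outside $\overline B_{R_*/2}$. The function $g_k=(|\sigma|-k)_+\operatorname{sgn}\sigma$ has compact support, so we may take $\chi=(1-\zeta)g_k$. Since $g_kD\sigma=\frac12D(g_k^2)$ and $\divergence u=0$,
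\begin{equation}\label{trunc}
\int(1-\zeta)F\cdot Dg_k=\int g_kF\cdot D\zeta-\frac12\int g_k^2\,u\cdot D\zeta .
\end{equation}
By \eqref{R2}, both the right hand side and $\int\zeta|Dg_k|^2$ are at most $CR^2$, uniformly in $k$. With \eqref{FD} we find
\[
\cD(k)\le C\delta(R)\,\cD(k)^{1/2}\|D^2u\|_{L^2(\{|\sigma|>k\})}+CR^2 .
\]
Young's inequality and Lemma \ref{level} for $v=u-Ax$ give (i).

If $\cD$ is bounded, then $\Delta u=D^\perp\sigma\in L^2(\R^2)$. The interior estimate
\[
\|D^2u\|_{L^2(B_R)}\le C\|\Delta u\|_2+CR^{-1}\|Du\|_{L^2(B_{2R})}
\]
shows that $D^2u\in L^2(\R^2)$. Letting $k\to0$ in \eqref{trunc}, we obtain
\[
\Big|\int\sigma^2u\cdot D\zeta_R\Big|\le C\|D^2u\|^2_{L^2(\R^2\setminus B_R)}+C\|D^2u\|_{L^2(\R^2\setminus B_R)}\to0\qquad(R\to\infty).
\]
We return to \eqref{en1} with the same choices as before. Its last term is at most $C\esssup_{|x|>R}|T|$, which also tends to $0$. Hence $W=0$. So $u$ is affine and $Du=A$.
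\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemmas \ref{second} and \ref{holder}, $\eps(u)\in L^{q+1}(\R^2)$. Hence $Du-A\in L^{q+1}(\R^2)$ for a skew symmetric $A$, and $Du\to A$ at infinity by uniform continuity. We use the notation of Lemma \ref{key}, with $R_*$ so large that the conclusion of Lemma \ref{holder} holds outside $B_{R_*/2}$. We first show that, for some $n>0$,
\begin{equation}\label{poly}
\cD(k)\le Ck^{-n}\qquad\text{for all small }k>0 .
\end{equation}

Let $r=k^{2/\gamma}$ and $\bar\sigma=\rho_r*\sigma$. For small $k$ and $|x|\ge R_*$ we have $|\bar\sigma-\sigma|\le k/8$ and $|D\bar\sigma|^2+|D^2\bar\sigma|\le Cr^{-2}$. By \eqref{vort} with $\chi=\rho_r(x-\cdot)$,
\[
u(x)\cdot D\bar\sigma(x)=\int\sigma(y)(u(x)-u(y))\cdot D\rho_r(x-y)\,dy+\int T:L\chi ,
\]
so that also $|u\cdot D\bar\sigma|\le Cr^{-2}$ there. Take a smooth $\Theta:\R\to[0,1]$ with $\Theta(s)=0$ for $|s|\le1/2$ and $\Theta(s)=1$ for $|s|\ge3/4$, and set
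\[
\phi=\big[(1-\zeta_{R_*})\Theta(\bar\sigma/k)\big]^2 .
\]
Then $\phi=1$ on $\{|\sigma|>k\}\setminus B_{2R_*}$. The support of $\phi$ is compact and lies in $\{|\sigma|>k/4\}\setminus B_{R_*}$, a set of measure at most $Ck^{-q-1}$ on which $T$ and $\sigma$ are bounded. Moreover
\[
|u\cdot D\phi|+|D^2\phi|\le C(kr)^{-2},\qquad|D\phi|\le C(kr)^{-1}\phi^{1/2}.
\]
Now \eqref{en1} and Young's inequality give $\int\phi W\le Ck^{-q-1}(kr)^{-2}$. This proves \eqref{poly}.

Fix $R\ge R_*$ with $4C_1\delta(R)^2\le2^{-n-1}$. By \eqref{main}, $\cD(k)\le2^{-n-1}\cD(k/2)+C_2R^2$ for all $k>0$. Iterating,
\[
\cD(k)\le2^{-j(n+1)}\cD(2^{-j}k)+2C_2R^2 .
\]
By \eqref{poly} the first term tends to $0$ as $j\to\infty$. Thus $\cD$ is bounded, and $u$ is a rigid motion by Lemma \ref{key}(ii). The remaining assertions follow because $h(t)\ge t^2$, and because a nonzero constant matrix is not in $L^q$.
\end{proof}

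\begin{proof}[Proof of Theorem \ref{t2}]
By Lemma \ref{key}(ii) it suffices to show that $\cD$ is bounded. Suppose it is not. Fix $R\ge R_*$ so large that the numbers
\[
\delta_j=(8C_1)^{1/2}\delta(2^jR)+2^{-j-2},\qquad j\ge0,
\]
are at most $1/2$. Since $\delta$ is nonincreasing, the hypothesis gives $\sum\delta_j<\infty$. Choose $k_0>0$ with $\cD(k_0)\ge2C_2R^2$, and let $k_{j+1}=(1-\delta_j)k_j$. By \eqref{main},
\[
\cD(k_j)\le\tfrac18\cD(k_{j+1})+4^jC_2R^2 .
\]
By induction $\cD(k_j)\ge2\cdot4^jC_2R^2$ for all $j$. But $k_j$ decreases to a limit $k_\infty>0$, and $\cD(k_j)\le\cD(k_\infty)<\infty$. This is a contradiction.
\end{proof}

\begin{remark}\label{example}
The classical superposition of a shear layer and a stagnation point flow exists for every $h$. Let $u=(x_1+g(x_2),-x_2)$. Then $T_{12}=\Psi(g')$, where $\Psi(s)=\frac s2\mu(\sqrt{2+s^2/2})$ and $\Psi'\ge1$. With $\pi=T_{22}-|x|^2/2$, the system \eqref{sys} reduces to
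\[
(\Psi(g'))'=g-yg',\qquad y=x_2 .
\]
Since $\Psi^{-1}$ is Lipschitz, there is a global solution with $g(0)=\alpha>0$ and $g'(0)=0$. The function $z=g-yg'=\Psi'(g')g''$ satisfies $z'=-yz/\Psi'(g')$. Hence $0<g''\le z\le\alpha e^{-y^2/C}$ as long as $|g'|\le1$. For small $\alpha$ this gives $|g'|<1$ on $\R$. So $Du$ is bounded and $u$ is not affine.
\end{remark}

\section{Proof of Theorem \ref{t3}}

Let $\beta\in[2,3]$ and $p>3/\beta-1$ be as in the theorem. By \eqref{h1}, $t^\beta\le Ch(t)$ for all $t\ge0$. By H\"older's inequality we may assume $p\le1$. Throughout, $u$ is an entire weak solution.

\begin{lemma}\label{cell}
Let $B$ be a disc of radius $d$, let $\lambda\ge0$, and suppose that $\int_BW\le h(\lambda)$ and $d^{-2}\int_B|u|^p\le(d\lambda)^p$. Then, for every $s<\infty$,
\[
\sup_B|u|\le Cd\lambda,\qquad d^{-2}\int_B|Du|^s\le C_s\lambda^s,\qquad d^{-2}\int_Bh(|Du|)\le Ch(\lambda).
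\]
\end{lemma}

\begin{proof}
We may assume $\lambda>0$ and, as the equations are not used, $d=1$. Let $\tilde\eps=(1-\lambda/|\eps|)_+\eps$. Then $|\eps-\tilde\eps|\le\lambda$ and $\mu(\lambda)|D\tilde\eps|^2\le W$. Since $h(\lambda)\le\mu(\lambda)\lambda^2$, we get $\|D\tilde\eps\|_{L^2(B)}\le\lambda$. For $s>2$, the Sobolev--Poincar\'e inequality and Lemma \ref{korn}(i) give an affine map $\ell$ with $\|u-\ell\|_{W^{1,s}(B)}\le C_s\lambda$. Then $\|\ell\|_{L^p(B)}\le C_s\lambda$, so the coefficients of $\ell$ are at most $C_s\lambda$. This proves the first two estimates. The third follows from $h(t)\le(1+(t/\lambda)^m)h(\lambda)$.
\end{proof}

\begin{lemma}\label{apriori}
If $\int_{B_2(x_0)}|u|^p\le K$, then $\int_{B_1(x_0)}W\le C(h,\beta,p,K)$.
\end{lemma}

\begin{proof}
Let $x_0=0$ and $I(R)=\int_{B_R}W$, which is finite by Lemma \ref{second}. Below, $n$ denotes large exponents depending only on $h,\beta,p$. We show that
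\begin{equation}\label{iter}
I(R)\le\tfrac12I(R')+Cs^{-n}\qquad\text{for }1\le R<R'\le2,\quad s=R'-R .
\end{equation}
Iterating \eqref{iter} along radii whose differences form a geometric sequence with ratio sufficiently close to $1$ then gives $I(1)\le C$; see \cite[Chapter V, Lemma 3.1]{Gi}.

We may assume $I(R')>0$. There is a unique $d>0$ such that
\[
I(R')=h(\lambda)/d,\qquad\text{where }\lambda=d^{-1-1/p}.
\]
If $d\ge s/5$, then $I(R')\le Cs^{-n}$ and \eqref{iter} holds. Otherwise $B_{R'}\setminus B_R$ contains at least $s/(10d)$ disjoint annuli of width $5d$. One of them, say $G=\{R_1-2d<|x|<R_1+3d\}$, satisfies both
\[
\int_GW\le\frac{20d}sI(R')=\frac{20}sh(\lambda)\qquad\text{and}\qquad\int_G|u|^p\le\frac{20d}sK .
\]
Cover $\{R_1\le|x|\le R_1+d\}$ by discs $B^i\subset G$ of radius $d$ with bounded overlap. Define $b_i$ and $\lambda_i$ by
\[
b_i=\frac1d\int_{B^i}|u|^p,\qquad h(\lambda_i)=\int_{B^i}W+h(\lambda b_i^{1/p}).
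\]
Then Lemma \ref{cell} applies to $B^i$ and $\lambda_i$. We have $\sum b_i\le\Lambda:=C/s$, where $C\ge1$. By convexity and $p\le1$, $h(\lambda b_i^{1/p})\le(b_i/\Lambda)h(\lambda\Lambda^{1/p})$. Together with \eqref{h1} this gives
\[
\sum_ih(\lambda_i)\le Cs^{-n}h(\lambda),\qquad\lambda_i\le Cs^{-n}\lambda .
\]

Apply \eqref{en1} with $b=0$, $P=0$ and a standard cut-off function between $B_{R_1}$ and $B_{R_1+d}$. By \eqref{h2} and \eqref{W}, the integrands on the right are bounded by
\[
C\big(d^{-1}|u||Du|^2+W+d^{-2}h(|Du|)\big).
\]
Using Lemma \ref{cell} and $\lambda_i^3\le C\lambda_i^{3-\beta}h(\lambda_i)$, we obtain
\begin{align*}
I(R)&\le C\sum_i\big(d^2\lambda_i^3+h(\lambda_i)\big)\le Cs^{-n}\big(d^2\lambda^{3-\beta}+1\big)h(\lambda)\\
&=Cs^{-n}\big(d^{\beta-(3-\beta)/p}+d\big)I(R').
\end{align*}
The exponent $\beta-(3-\beta)/p$ is positive by the assumption on $p$. Since $d<1$, we also have $I(R')=h(\lambda)/d\le Cd^{-n}$. Hence $I(R)\le Cs^{-n}I(R')^{1-\alpha}$ for some $\alpha=\alpha(h,\beta,p)\in(0,1)$, and Young's inequality gives \eqref{iter}.
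\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By \eqref{uloc}, Lemma \ref{apriori}, and Lemma \ref{cell} with $d=1$, the field $u$ is bounded and
\begin{equation}\label{last}
\int_{B_R}(|Du|^2+|T|^2)\le CR^2\qquad(R\ge1).
\end{equation}
For a $C^1$ solution we could now quote \cite{Z1}. In general, let $\zeta=\eta(\cdot/R)$ and $Y=\int\zeta^4W$. Integration by parts gives
\[
\int\zeta^3\omega^2=-\int u\cdot D^\perp(\zeta^3\omega)\le CR(Y^{1/2}+1).
\]
So \eqref{en1} with $\phi=\zeta^4$, $b=0$ and $P=0$, together with \eqref{last}, yields $Y\le C(Y^{1/2}+1)$. Thus $D^2u\in L^2(\R^2)$. By \eqref{last}, $\|D^2(\zeta u)\|_2$ is bounded independently of $R$. The Gagliardo--Nirenberg inequality
\[
\|D(\zeta u)\|_4^2\le C\|\zeta u\|_\infty\|D^2(\zeta u)\|_2
\]
now shows that $Du\in L^4(\R^2)$. By Theorem \ref{t1}, $u$ is constant.
\end{proof}

\end{document}
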